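\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{lm}[dfn]{Lemma}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\ol}{\overline}

\title[Sharp strong Haagerup inequalities]{Sharp strong Haagerup inequalities for $q$-circular and twisted circular systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kemp and Miyagawa showed that the operator norm of a homogeneous holomorphic polynomial of degree $n$ in a $q$-circular system is at most $A(|q|)\sqrt{n+1}$ times its $L^2$-norm. We prove this inequality with operator coefficients and for mixed $q_{ij}$ and twisted circular systems, two extensions that they left open. Our leading constant is $\sqrt{\ee}\prod_{j\ge1}(1-|q|^j)^{-1}$, and we show that it is optimal for $0\le q<1$. We also remove the assumption of holomorphy: for Wick polynomials of degree $n$ with at most $m$ adjoints, the Haagerup constant has order $\sqrt{n+1}+m$. Thus the strong inequality persists exactly as long as $m=O(\sqrt n)$. As an application, we extend strong ultracontractivity beyond the holomorphic subspace.
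\end{abstract}

\maketitle

\section{Introduction}

Haagerup's inequality \cite{Haa}, from 1979, says that a linear combination $X$ of reduced words of length $n$ in free Haar unitaries satisfies
\[ \|X\|\le (n+1)\|X\|_2 .\]
Kemp and Speicher \cite{KS} discovered that $n+1$ can be replaced by $\sqrt{\ee(n+1)}$ when $X$ is \emph{holomorphic}, meaning that no inverses occur. They obtained a bound of the same order for free identically distributed $R$-diagonal elements, circular elements among them. This is the \emph{strong Haagerup inequality}.

Both inequalities survive the $q$-deformation of the Fock space. Bo\.zejko \cite{Boz} proved that Wick polynomials of degree $n$ in $q$-Gaussian variables satisfy $\|X\|\le C_{|q|}^{3/2}(n+1)\|X\|_2$, where
\[ C_\rho=\prod_{j=1}^\infty(1-\rho^j)^{-1},\qquad 0\le\rho<1 .\]
The holomorphic counterpart concerns the $q$-circular systems $c_1,\dots,c_d$ of Mingo and Nica \cite{MN}. We write $c_w=c_{w_1}\cdots c_{w_n}$ for a word $w\in[d]^n$.

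\begin{thm}[Kemp--Miyagawa \cite{KM}]\label{thm:KM}
For $-1<q<1$ there is $A=A(|q|)$ such that every $X=\sum_{w\in[d]^n}\alpha_wc_w$ with $\alpha_w\in\mathbb C$ satisfies $\|X\|\le A\sqrt{n+1}\,\|X\|_2$.
\end{thm}

Operator coefficients were treated by Haagerup--Pisier \cite{HP} and Buchholz \cite{Buc} for free groups. Nou \cite{Nou} treated them for Yang--Baxter deformations, with a constant linear in $n$. The strong inequality with operator coefficients was proved by de la Salle \cite{dlS} under the assumption of freeness. Brannan \cite{Bra} replaced freeness by invariance properties in the scalar case, but $q$-circular systems with $q\neq0$ lack these properties. Kemp and Miyagawa proposed two extensions of Theorem \ref{thm:KM}: to operator coefficients, and to the mixed $q_{ij}$ and twisted relations. Our first result gives both, with explicit constants.

We work with the circular system $c_1,\dots,c_d$ of a \emph{circular twist} $T$ (Definition \ref{dfn:twist}). The $q$-circular system has $\|T\|=|q|$, and the mixed system has $\|T\|=\max|q_{ij}|$. Let $X=\sum_{w\in[d]^n}\alpha_w\otimes c_w$, where the $\alpha_w$ are bounded operators on a Hilbert space $\K$. For $0\le k\le n$, choose orthonormal bases $(f_r)$ of $(\mathbb C^d)^{\otimes k}$ and $(g_s)$ of $(\mathbb C^d)^{\otimes(n-k)}$ for the twisted inner product, and form the block matrix
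\begin{equation}\label{eq:Mk}
M_k=\Big(\sum_w\langle e_w,f_r\otimes g_s\rangle_T\,\alpha_w\Big)_{r,s}.
\end{equation}
For $T=0$ this is the matrix $(\alpha_{uv})_{|u|=k,\,|v|=n-k}$ of \cite{Buc,dlS}.

\begin{thm}\label{thm:main}
Let $T$ be a circular twist with $\|T\|\le\rho<1$, and put $D_\rho=1+C_\rho^2\sum_{j,l\ge1}\rho^{jl}$. Then
\begin{equation}\label{eq:main}
\max_k\|M_k\|\le\|X\|\le\sqrt{\ee\,C_\rho}\,\Big(\sum_{k=0}^n\|M_k\|^2\Big)^{1/2}+D_\rho\max_k\|M_k\| .
\end{equation}
In particular, for scalar coefficients,
\begin{equation}\label{eq:scalar}
\|X\|\le\Big(\sqrt{\ee}\,C_\rho\sqrt{n+1}+\sqrt{C_\rho}\,D_\rho\Big)\|X\|_2 .
\end{equation}
\end{thm}

The easy lower bound in \eqref{eq:main} goes back to \cite{Nou}. For $T=0$, the upper bound is de la Salle's inequality for circular elements, apart from the last term. The order $\sqrt{n+1}$ was shown to be sharp in \cite{KM}, but the constant produced by the proof given there exceeds $\sqrt\ee\,C_{|q|}^{7/4}$. The leading constant in \eqref{eq:scalar} is the true one.

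\begin{thm}\label{thm:sharp}
Let $c$ be a $q$-circular element, $0\le q<1$. Then
\[ \lim_{n\to\infty}\frac{\|c^n\|}{\sqrt{n+1}\,\|c^n\|_2}=\sqrt{\ee}\,C_q .\]
Hence, for every $\rho$, the leading constants in \eqref{eq:main} and \eqref{eq:scalar} are optimal. Moreover, for all $q$ close enough to $1$ the ratio above exceeds its limit for some $n$, so the lower-order terms cannot be deleted.
\end{thm}

For $q=0$ the limit follows from the known formula $\|c^n\|^2=(n+1)^{n+1}/n^n$; see \cite{Lar}.

Our last result describes the transition from $\sqrt{n+1}$ to $n+1$ as adjoints are admitted. Put $c_{\ol i}=c_i^*$. For a word $w$ of length $n$ in the letters $1,\dots,d,\ol1,\dots,\ol d$, the Wick word $W(e_w)$ is $c_w$ minus its orthogonal projection onto the $*$-polynomials of degree less than $n$. It equals $c_w$ if $w$ has no barred letters. Let $\mathcal H_{n,m}$ be the span of the Wick words of length $n$ with at most $m$ barred letters, in arbitrary positions.

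\begin{thm}\label{thm:mixed}
Let $T$ be a circular twist with $\|T\|\le\rho<1$. There is a constant $K_\rho$, depending only on $\rho$, such that for all $n,m\ge0$,
\begin{equation}\label{eq:mixed}
\|X\|\le K_\rho\big(\sqrt{n+1}+m\big)\|X\|_2,\qquad X\in\mathcal H_{n,m}.
\end{equation}
For $q$-circular systems with $-1<q<1$ and $d\ge2$, this is sharp for all $0\le m\le n$, up to a factor depending only on $|q|$.
\end{thm}

The case $m=0$ is Theorem \ref{thm:KM}, and the case $m=n$ is Bo\.zejko's inequality up to the constant. To our knowledge the intermediate range is new even for free circular systems. We do not determine the best leading constant for an individual negative $q$, and Theorem \ref{thm:mixed} is proved for scalar coefficients only.

We end this introduction with the basic idea in the free case. Section \ref{sec:prelim} sets up the twisted Fock space and its Wold decompositions. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and \eqref{eq:mixed} in Section \ref{sec:mixed}. Section \ref{sec:ultra} applies them to ultracontractivity, and Section \ref{sec:sharp} proves the sharpness statements.

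\subsection{The argument for a free circular system}
Let $T=0$, so that $c_i=a_i+a_{\ol i}^*$ on the full Fock space, where $a$ denotes creation. Then
\[ X=\sum_{k=0}^n\ \sum_{|u|=k,\,|v|=n-k}\alpha_{uv}\otimes a_ua^*_{\ol v},\]
and the $k$-th term has norm $\|M_k\|$. Let $P_j$ project onto the words that begin with exactly $j$ unbarred letters, and define $Q_j$ likewise with barred letters. Insert $1=P_0+P_0^\perp$ between $a_u$ and $a_{\ol v}^*$. With $P_0$, the $k$-th term takes values in the range of $P_k$. With $P_0^\perp$, it is supported on the range of $Q_{n-k}$. So $X$ is a column plus a row, much as in the degree one argument of \cite{HP}, and
\[ \|X\|\le2\Big(\sum_k\|M_k\|^2\Big)^{1/2}.\]
A telescoping argument improves $2$ to $\sqrt\ee$.

For $T\ne0$, distinct words need not be orthogonal, but two resolutions of the identity $(P_j)$ and $(Q_l)$ still exist. The identity $P_jQ_l=0$ for $j,l\ge1$ becomes $\|P_jQ_l\|\le C_\rho\rho^{jl}$. The resulting errors are summable uniformly in $n$, and no induction on the degree is needed.

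\section{Background, Setup, and Wold Decompositions}\label{sec:prelim}

Let $H=H_1\oplus H_2$, where $H_1$ and $H_2$ have orthonormal bases $e_1,\dots,e_d$ and $e_{\ol1},\dots,e_{\ol d}$, and set $\ol{\ol i}=i$. Inner products are linear in the first variable, and $P^\perp=1-P$ for a projection $P$.

\begin{dfn}\label{dfn:twist}
A \emph{circular twist} is a self-adjoint operator $T$ on $H\otimes H$ with $\|T\|<1$ such that
\begin{enumerate}
\item[(T1)] $(T\otimes1)(1\otimes T)(T\otimes1)=(1\otimes T)(T\otimes1)(1\otimes T)$;
\item[(T2)] $\langle T(e_i\otimes e_j),e_k\otimes e_l\rangle=\langle T(e_j\otimes e_{\ol l}),e_{\ol i}\otimes e_k\rangle$ for all letters $i,j,k,l$;
\item[(T3)] $T(H_r\otimes H_s)\subset H_s\otimes H_r$ for $r,s\in\{1,2\}$.
\end{enumerate}
\end{dfn}

Conditions (T1) and (T2) are the braid and traciality conditions of Bo\.zejko and Speicher \cite{BS}, written for the conjugation $e_i\mapsto e_{\ol i}$. The second is called crossing symmetry in \cite{CL}. The $q$-circular case is $T(x\otimes y)=q\,y\otimes x$. The mixed case is $T(e_i\otimes e_j)=q_{ij}e_j\otimes e_i$, where $q_{ij}=q_{ji}\in(-1,1)$ does not depend on the bars. More generally, any twist $S$ on $\mathbb C^d\otimes\mathbb C^d$ satisfying the conditions of \cite{BS}, with $\|S\|<1$, gives the circular twist $S\otimes\mathrm{flip}$ on $H=\mathbb C^d\otimes\mathbb C^2$. The definition is symmetric in $H_1$ and $H_2$.

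Fix $\rho<1$ with $\|T\|\le\rho$, and write $C=C_\rho$. Let $T_i$ denote $T$ acting in positions $i,i+1$ of $H^{\otimes n}$. By (T1), a reduced expression of $\pi\in S_n$ gives a well-defined product $T_\pi$ of the $T_i$. Its norm is at most $\rho^{\inv(\pi)}$, and $T_{\pi\sigma}=T_\pi T_\sigma$ whenever the inversion numbers add. The operator $P^{(n)}=\sum_\pi T_\pi$ is strictly positive \cite{BS}.

Let $\F_n$ be $H^{\otimes n}$ with the inner product $\langle x,y\rangle_T=\langle P^{(n)}x,y\rangle$, and let $\F=\bigoplus_{n\ge0}\F_n$ with $\F_0=\mathbb C\Omega$. From now on inner products, norms and adjoints are the twisted ones unless we say otherwise. We write $xy$ for the concatenation of tensors and keep $\otimes$ for Hilbert space tensor products such as $\F_k\otimes\F$, whose factors we call \emph{legs}.

By (T3), $T_\pi$ moves the bars of a word according to $\pi$. In particular, words with different numbers of barred letters are orthogonal. Let $G_j$ be the projection onto the closed span of the words with exactly $j$ barred letters, and $\ol G_j$ the one for exactly $j$ unbarred letters.

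Let $J_k:\F_k\otimes\F\to\F$ be concatenation and $\Delta_k=J_k^*$. Associativity gives
\[ \Delta_{k,s}:=(1\otimes\Delta_s)\Delta_k=(\Delta_k\otimes1)\Delta_{k+s}:\F\to\F_k\otimes\F_s\otimes\F .\]
The next lemma is known, and we include its short proof. The norm bound is Bo\.zejko's \cite{Boz}; see also \cite{Nou}. The identity is the compatibility of product and coproduct for quantum shuffles \cite{Ros}, and corresponds to the normal ordering formula in \cite[Section 2]{KM}.

\begin{lm}\label{lm:shuffle}
We have $\|J_k\|^2\le C$, and
\begin{equation}\label{eq:shuffle}
\Delta_kJ_l=\sum_{p=0}^{\min(k,l)}(J_p\otimes J_{l-p})(1\otimes\Theta_{l-p,k-p}\otimes1)(\Delta_p\otimes\Delta_{k-p}).
\end{equation}
Here $\Theta_{r,s}:\F_r\otimes\F_s\to\F_s\otimes\F_r$ has norm at most $\rho^{rs}$ and interchanges the numbers of barred letters in the two legs.
\end{lm}

\begin{proof}
For $S\subset[n]$ with $|S|=k$, let $\sigma_S$ move the positions in $S$ to the front, preserving the order within $S$ and within its complement. Every permutation is uniquely of the form $(\pi\times\pi')\sigma_S$ with $\pi\in S_k$ and $\pi'\in S_{n-k}$, and the inversion numbers add. Thus $P^{(n)}=(P^{(k)}\otimes P^{(n-k)})\sum_ST_{\sigma_S}$, which says that $\Delta_k=\sum_ST_{\sigma_S}$ as a linear map on $H^{\otimes n}$. The norm of the positive operator $J_k\Delta_k$ on $\F_n$ is its spectral radius. This is at most the untwisted norm of $\sum_ST_{\sigma_S}$, hence at most $\sum_S\rho^{\inv(\sigma_S)}=\binom nk_\rho\le C$.

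Let $\Theta_{r,s}=T_\beta$, where $\beta$ interchanges adjacent blocks of lengths $r$ and $s$. We have $\beta(\pi\times\pi')=(\pi'\times\pi)\beta$, with inversion numbers adding on both sides. So $T_\beta$ intertwines $P^{(r)}\otimes P^{(s)}$ with $P^{(s)}\otimes P^{(r)}$, and hence also their square roots. Its twisted norm therefore equals its untwisted norm, which is at most $\rho^{rs}$.

Finally, sort the sets $S$ by $p=|S\cap[l]|$. One obtains $\sigma_S$ by moving the elements of $S$ to the front separately in $[l]$ and in $[n]\setminus[l]$, and then interchanging the two middle blocks. No pair is exchanged twice, and \eqref{eq:shuffle} follows.
\end{proof}

\begin{cor}\label{cor:overlap}
For $s\ge1$, $x\in\F_k\otimes\F$ and $y\in\F_{k+s}\otimes\F$,
\[ \big|\langle J_kx,J_{k+s}y\rangle-\langle(1\otimes\Delta_s)x,(\Delta_k\otimes1)y\rangle\big|\le\frac{C^2\rho^s}{1-\rho}\|x\|\|y\| .\]
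\end{cor}

\begin{proof}
Expand $\Delta_{k+s}J_k$ by \eqref{eq:shuffle}. The term $p=k$ is $(J_k\otimes1)(1\otimes\Delta_s)$. For $t\ge1$, the term $p=k-t$ has norm at most $C^2\rho^{t(t+s)}$.
\end{proof}

The \emph{twisted circular system} is $c_i=a_i+a_{\ol i}^*$, $i\in[d]$, where $a_ix=e_ix$. On the von Neumann algebra $\mathcal M$ that it generates, $\tau(X)=\langle X\Omega,\Omega\rangle$ is a faithful trace \cite{BS,CL}, and $\|X\|_2=\|X\Omega\|$. For $\xi\in\F_n$ there is a unique $W(\xi)\in\mathcal M$ with $W(\xi)\Omega=\xi$. If $w\in[d]^n$, then $c_w\Omega=e_w$, so $W(e_w)=c_w$.

Define an antilinear involution by $(e_{w_1}\cdots e_{w_n})^\dagger=e_{\ol{w_n}}\cdots e_{\ol{w_1}}$. Self-adjointness and two uses of (T2) show that it conjugates $T_i$ into $T_{n-i}$. It therefore commutes with $P^{(n)}$ and is antiunitary on $\F$. For $\xi\in\F_n$, define $M_k(\xi):\F_{n-k}\to\F_k$ by
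\[ \langle M_k(\xi)y,x\rangle=\langle\xi,xy^\dagger\rangle .\]
Then $M_k(\xi)^*=M_{n-k}(\xi^\dagger)$. For any linear map $Y$ from $\F_k$ to a Hilbert space,
\begin{equation}\label{eq:HS}
\|YM_k(\xi)\|\le\|YM_k(\xi)\|_{\mathrm{HS}}=\|(Y\otimes1)\Delta_k\xi\| .
\end{equation}
In particular $\|M_k(\xi)\|\le\sqrt C\|\xi\|$.

We use the Wick formula, proved in \cite{BKS} for the $q$-relations and by Kr\'olak \cite{Kr1} for twists. It states that $W(\xi)$ is the image of $\sum_k\Delta_k\xi$ under $x\otimes y\mapsto a(x)a(y^\dagger)^*$, where $a(x)z=xz$. Equivalently,
\begin{equation}\label{eq:Wick}
W(\xi)=\sum_{k=0}^nJ_k\,(M_k(\xi)\otimes1)\,\Delta_{n-k}.
\end{equation}

Put $E_k=H_1^{\otimes k}$ and $\ol E_k=H_2^{\otimes k}$, viewed inside $\F_k$. Let $A_k$ and $B_k$ be the restrictions of $J_k$ to $E_k\otimes\F$ and $\ol E_k\otimes\F$. Thus $A_k^*=(G_0\otimes1)\Delta_k$ and $B_k^*=(\ol G_0\otimes1)\Delta_k$. Let
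\[ \cL=\ker A_1^*=(H_1\F)^\perp .\]
Part (a) below is a Wold decomposition. It reflects the familiar fact that vacuum vectors of a Wick algebra generate copies of the Fock representation; cf.\ \cite{JSW}.

\begin{lm}\label{lm:Wold}
\leavevmode
\begin{enumerate}
\item[(a)] $A_k$ is isometric on $E_k\otimes\cL$, and $\F=\bigoplus_{k\ge0}E_k\cL$. The projections $P_k$ onto $E_k\cL$ satisfy
\[ (1\otimes P_j)A_k^*=A_k^*P_{k+j},\qquad\|(1\otimes P_0)A_k^*\zeta\|=\|P_k\zeta\| .\]
Interchanging $H_1$ and $H_2$ gives projections $Q_k$ related in the same way to $B_k$.
\item[(b)] $\|(P_0\otimes1)\Delta_sA_t\|\le C\rho^{st}$ for $s,t\ge1$.
\item[(c)] $\|P_jQ_l\|\le C\rho^{jl}$ and $\|B_l^*P_0^\perp\|\le C\rho^l/(1-\rho)$ for $j,l\ge1$.
\end{enumerate}
\end{lm}

\begin{proof}
(a) Let $k\ge l$, $u\in E_l$ and $x\in\cL$, and compute $A_k^*(ux)$ by \eqref{eq:shuffle}. The first leg of the result is projected onto unbarred words, so the $p$-th term depends on $x$ only through $A_{k-p}^*x$. This vanishes for $p<k$. Hence $A_k^*(ux)=0$ if $k>l$, and $A_k^*(ux)=u\otimes x$ if $k=l$. This proves isometry and orthogonality.

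The spaces $E_k\cL$ span $\F$ by induction on the degree, since $\F_n=(\cL\cap\F_n)+H_1\F_{n-1}$. Finally, $A_k$ maps $E_k\otimes E_j\cL$ into $E_{k+j}\cL$ for every $j$. Thus $A_k(1\otimes P_j)=P_{k+j}A_k$, and both formulas follow.

(b) Apply \eqref{eq:shuffle} to $\Delta_sA_t$. For $p\ge1$, the first leg of the $p$-th term lies in $E_p\F_{s-p}$ and is killed by $P_0$. The term $p=0$ is $(1\otimes J_t)(\Theta_{t,s}\otimes1)(1\otimes\Delta_s)$, of norm at most $C\rho^{st}$.

(c) Since $\ol E_l\subset\cL$, part (b) gives $\|B_l^*A_j\|\le C\rho^{jl}$. By the isometry in (a), $\|Q_lP_j\|\le\|B_l^*P_j\|\le\|B_l^*A_j\|$. Summing over $j\ge1$ gives the second bound.
\end{proof}

\section{The strong Haagerup inequality with operator coefficients}\label{sec:main}

The constant $\sqrt\ee$ comes from the following numerical inequality.

\begin{lm}\label{lm:e}
Let $0\le Y_{-1}\le\dots\le Y_n\le1$ and $1\ge Z_0\ge\dots\ge Z_{n+1}\ge0$. For all $\mu_0,\dots,\mu_n\ge0$,
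\[ \sum_{k=0}^n\mu_k\Big(\sqrt{Y_{k-1}(Z_k-Z_{k+1})}+\sqrt{(Y_k-Y_{k-1})Z_{k+1}}\Big)\le\sqrt\ee\,\Big(\sum_{k=0}^n\mu_k^2\Big)^{1/2}.\]
\end{lm}

\begin{proof}
We may assume $\sum\mu_k^2=1$. Put $\theta_k=\prod_{i<k}(1+\mu_i^2)$, so that $\theta_0=1$ and $\theta_{n+1}\le\ee$. The $k$-th summand is the scalar product of the vectors
\[ \Big(\mu_k\sqrt{\theta_kY_{k-1}},\ \sqrt{\theta_{k+1}(Y_k-Y_{k-1})}\Big),\qquad
\Big(\sqrt{\tfrac{Z_k-Z_{k+1}}{\theta_k}},\ \mu_k\sqrt{\tfrac{Z_{k+1}}{\theta_{k+1}}}\Big).\]
Their squared lengths are $\theta_{k+1}Y_k-\theta_kY_{k-1}$ and $Z_k/\theta_k-Z_{k+1}/\theta_{k+1}$. These telescope, with sums at most $\ee$ and $1$ respectively. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The operator $M_k=\sum_w\alpha_w\otimes M_k(e_w)$ is supported on $\K\otimes\ol E_{n-k}$ and takes values in $\K\otimes E_k$. In the bases $(g_s^\dagger)$ and $(f_r)$, its matrix is \eqref{eq:Mk}. Put $\mu_k=\|M_k\|$ and $\mu=\max_k\mu_k$. Suppressing $1_\K$, define for $S\in B(\F)$
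\[ X[S]=\sum_{k=0}^nA_k(M_k\otimes S)B_{n-k}^* .\]
By \eqref{eq:Wick}, $X=X[1]$. If $\eta\in\K\otimes\ol E_{n-k}$ and $\zeta\in\K\otimes E_k$, then $\langle X\eta,\zeta\rangle=\langle M_k\eta,\zeta\rangle$ for reasons of degree. This is the lower bound.

For the upper bound we use the decomposition
\begin{equation}\label{eq:one}
1=\big(P_0Q_0^\perp+P_0^\perp Q_0\big)+P_0Q_0+\sum_{j,l\ge1}P_jQ_l ,
\end{equation}
which converges in norm by Lemma \ref{lm:Wold}(c). Fix unit vectors $\eta,\zeta\in\K\otimes\F$. For any two projections $P,Q$ on $\F$,
\begin{equation}\label{eq:PQ}
|\langle X[PQ]\eta,\zeta\rangle|\le\|PQ\|\sum_{k=0}^n\mu_k\,\|(1\otimes Q)B_{n-k}^*\eta\|\,\|(1\otimes P)A_k^*\zeta\| .
\end{equation}
Set $Y_k=\sum_{l\ge n-k}\|Q_l\eta\|^2$ and $Z_k=\sum_{j\ge k}\|P_j\zeta\|^2$. Lemma \ref{lm:Wold}(a) gives
\begin{align*}
\|(1\otimes Q_0)B_{n-k}^*\eta\|^2&=Y_k-Y_{k-1}, & \|(1\otimes Q_0^\perp)B_{n-k}^*\eta\|^2&\le CY_{k-1},\\
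\|(1\otimes P_0)A_k^*\zeta\|^2&=Z_k-Z_{k+1}, & \|(1\otimes P_0^\perp)A_k^*\zeta\|^2&\le CZ_{k+1}.
\end{align*}
By \eqref{eq:PQ} and Lemma \ref{lm:e},
\[ |\langle X[P_0Q_0^\perp+P_0^\perp Q_0]\eta,\zeta\rangle|\le\sqrt{\ee\,C}\,\Big(\sum_k\mu_k^2\Big)^{1/2}.\]
For the remaining terms of \eqref{eq:one}, we combine \eqref{eq:PQ}, Lemma \ref{lm:Wold} and the Cauchy--Schwarz inequality:
\begin{align*}
|\langle X[P_0Q_0]\eta,\zeta\rangle|&\le\mu\sum_k\|Q_{n-k}\eta\|\,\|P_k\zeta\|\le\mu,\\
|\langle X[P_jQ_l]\eta,\zeta\rangle|&\le C^2\rho^{jl}\mu\sum_k\|Q_{n-k+l}\eta\|\,\|P_{k+j}\zeta\|\le C^2\rho^{jl}\mu .
\end{align*}
Adding these bounds proves \eqref{eq:main}. In the scalar case $\mu_k\le\sqrt C\|X\|_2$ by \eqref{eq:HS}, and \eqref{eq:scalar} follows.
\end{proof}

\section{The strong Haagerup inequality in the presence of adjoints}\label{sec:mixed}

In this section we prove \eqref{eq:mixed}. The symbol $\lesssim$ denotes an inequality up to a constant depending only on $\rho$. We may take $\rho>0$.

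The spaces $\mathcal H_{n,m}$ increase with $m$, so we may replace $m$ by $\max(m,\lceil\sqrt{n+1}\rceil)$. It then suffices to show that $\|X\|\lesssim m\|X\|_2$. If $n<3m$, this follows from the triangle inequality in \eqref{eq:Wick}. We therefore assume
\[ 3m\le n,\qquad n+1\le m^2,\]
and put $G=\sum_{j\le m}G_j$ and $\ol G=\sum_{j\le m}\ol G_j$.

We shall split \eqref{eq:Wick} into two parts. In the first part, and in the adjoint of the second, terms at distance at least $3m$ have almost orthogonal ranges. The terms at any given smaller distance will contribute $O(m)$ to the squared norm, because a word with at most $m$ barred letters has at most $m$ places where an unbarred letter is followed by a barred one.

To detect such places we use two projections. Write $P=P_0$, and let $R$ be the projection onto $\cL^\dagger=(\F H_2)^\perp$. Both preserve the numbers of barred and of unbarred letters. When $T=0$, $P$ selects the words that do not begin with an unbarred letter, and $R$ selects those that do not end with a barred letter.

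\begin{lm}\label{lm:PR}
We have $PR=RP$, $\Delta_kP=(P\otimes1)\Delta_kP$ and $\Delta_kR=(1\otimes R)\Delta_kR$.
\end{lm}

\begin{proof}
Let $x\in\cL$ be homogeneous and $b\in H_2$. In the expansion \eqref{eq:shuffle} of $A_1^*(xb)$, the term $p=1$ vanishes because $A_1^*x=0$. The term $p=0$ vanishes because its first leg is barred. So right concatenation by $b$ preserves $\cL$. It also preserves $H_1\F$, and hence commutes with $P$. Thus $P$ leaves $\F H_2$ invariant, and so it commutes with $R$.

For $x\in\cL$ and $h\in H_1$ we have $\langle\Delta_kx,hy\otimes z\rangle=\langle x,hyz\rangle=0$. This is the second identity, and the third is its mirror image.
\end{proof}

The next lemma is the operator form of counting the rare letters in a word.

\begin{lm}\label{lm:count}
For all $\zeta\in\F$ and $s\ge1$,
\begin{align}
\sum_{k\ge0}\|(\ol G\otimes P^\perp)\Delta_k\zeta\|^2&\lesssim m\|\zeta\|^2,\label{eq:c1}\\
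\sum_{k\ge0}\|(G\otimes P\otimes1)\Delta_{k,s}\zeta\|^2&\lesssim m\|\zeta\|^2,\label{eq:c2}\\
\sum_{k\ge0}\|(\ol G\otimes R\otimes1)\Delta_{k,s}\zeta\|^2&\lesssim(m+s)\|\zeta\|^2.\label{eq:c3}
\end{align}
\end{lm}

\begin{proof}
Suppose that operators $U_k$ with values in $\F$ satisfy
\begin{equation}\label{eq:decay}
\|U_{k+t}^*U_k\|\lesssim\rho^t\qquad(t\ge0).
\end{equation}
Then the matrix $(U_l^*U_k)$ is bounded by the Schur test, so $\sum_k\|U_k^*\zeta\|^2\lesssim\|\zeta\|^2$. We verify \eqref{eq:decay} for three families. In each case it is clear for $t=0$.

Let $t\ge1$, $x\in G_j\F_k\otimes\F$ and $y\in G_j\F_{k+t}\otimes\F$. The component of $(\Delta_k\otimes1)y$ with $j$ barred letters in the first leg has none in the second. So Corollary \ref{cor:overlap} gives
\begin{equation}\label{eq:middle}
|\langle J_kx,J_{k+t}y\rangle|\lesssim\|(1\otimes A_t^*)x\|\,\|(1\otimes G_0\otimes1)(\Delta_k\otimes1)y\|+\rho^t\|x\|\|y\| .
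\end{equation}
The same holds with $\ol G_j,B_t,\ol G_0$ in place of $G_j,A_t,G_0$. The two factors in the first term are always at most $\sqrt C\|x\|$ and $\sqrt C\|y\|$, so it is enough to gain $\rho^t$ in one of them.

For \eqref{eq:c1}, take $U_k=J_k(\ol G_j\otimes P^\perp)$. The first factor is controlled by $\|B_t^*P^\perp\|\lesssim\rho^t$. Now sum over $j\le m$.

For \eqref{eq:c2}, take $U_k=J_k\big(G_j\otimes J_s(P\otimes1)\big)$. The first factor is controlled by $\|A_t^*J_s(P\otimes1)\|\le C\rho^{st}$, which is Lemma \ref{lm:Wold}(b). Again sum over $j\le m$.

For \eqref{eq:c3}, take $U_k=J_k\big(\ol G_jJ_{k-s}(1\otimes R)\otimes1\big)$ on $\F_{k-s}\otimes\F_s\otimes\F$, for $k\ge s$. Since $(1\otimes\ol G_0)\Delta_k\ol G_j=(\ol G_j\otimes\ol G_0)\Delta_k$, the second factor is controlled by the norm of
\[ (1\otimes\ol G_0)\Delta_kJ_{k+t-s}(1\otimes R):\F_{k+t-s}\otimes\F_s\to\F_k\otimes\ol E_t .\]
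Applying $\dagger$ and reversing the legs turns this map into a restriction of $A_t^*J_s(P\otimes1)$. Its norm is therefore at most $C\rho^{st}$. The vector $U_{k+s}^*\zeta$ is the component of $(1\otimes R\otimes1)\Delta_{k,s}\zeta$ with $j$ unbarred letters in the first two legs together. Summing over $j\le m+s$ proves \eqref{eq:c3}.
\end{proof}

We now separate the vectors whose long initial segments are mostly unbarred from those whose long initial segments are mostly barred. Partition $\{0,\dots,n\}$ into consecutive intervals $I$ of $3m$ integers each, the last one possibly shorter.

\begin{lm}\label{lm:window}
There is a projection $\Pi$ on $\F$ such that each of the two families $V_k=J_k(G\otimes\Pi)$ and $V_k=J_k(\ol G\otimes\Pi^\perp)$, $0\le k\le n$, satisfies
\begin{align}
\Big\|\sum_kV_kx_k\Big\|^2&\lesssim\sum_I\Big\|\sum_{k\in I}V_kx_k\Big\|^2+\sum_k\|x_k\|^2,\label{eq:w1}\\
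\sum_k\|V_k^*\zeta\|^2&\lesssim m\|\zeta\|^2\label{eq:w2}
\end{align}
for all $x_k\in\F_k\otimes\F$ and $\zeta\in\F$.
\end{lm}

\begin{proof}
Let $U$ and $\ol U$ be the row operators with entries $J_s(G\otimes1)$ and $J_s(\ol G\otimes1)$ respectively, for $3m\le s\le n$. Expand an entry $(\ol G\otimes1)\Delta_{s'}J_s(G\otimes1)$ of $\ol U^*U$ by \eqref{eq:shuffle}. In the $p$-th term, the leg $\F_p$ carries at most $m$ barred and at most $m$ unbarred letters, so only $p\le2m$ contributes. The norm of the entry is thus at most
\[ C^2\sum_{p\le2m}\rho^{(s-p)(s'-p)}\le\frac{C^2\rho^m}{1-\rho}.\]
Since $n+1\le m^2$, we get $\|\ol U^*U\|\le\delta:=m^2C^2\rho^m/(1-\rho)$.

Let $\Pi$ be the spectral projection of $UU^*$ for $[0,\delta]$. Then $\|U^*\Pi\|^2\le\delta$. Since $\Pi^\perp\le\delta^{-1}UU^*$, we also have $\|\ol U^*\Pi^\perp\|^2\le\delta^{-1}\|\ol U^*U\|^2\le\delta$. Hence
\[ \|(G\otimes1)\Delta_s\Pi\|\le\sqrt\delta,\qquad\|(\ol G\otimes1)\Delta_s\Pi^\perp\|\le\sqrt\delta\qquad(3m\le s\le n).\]
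Now $\Delta_kG=(1\otimes G)\Delta_kG$, and likewise for $\ol G$. So Corollary \ref{cor:overlap} gives, for either family,
\[ \|V_{k+s}^*V_k\|\lesssim\sqrt\delta+\rho^s\lesssim m^{-2}\qquad(s\ge3m).\]

Expand the left side of \eqref{eq:w1} over pairs of intervals. Equal and adjacent intervals contribute at most $3\sum_I\|\sum_{k\in I}V_kx_k\|^2$. The other pairs contribute $\lesssim m^{-2}(\sum_k\|x_k\|)^2\le\sum_k\|x_k\|^2$. This proves \eqref{eq:w1}. As $|I|\le3m$, it follows that $\|\sum_kV_kx_k\|^2\lesssim m\sum_k\|x_k\|^2$, and \eqref{eq:w2} is the adjoint statement.
\end{proof}

\begin{proof}[Proof of \eqref{eq:mixed}]
Let $X=W(\xi)$ with $\xi\in G\F_n$ and $\|\xi\|=1$. The operators $M_k=M_k(\xi)$ satisfy $M_k=GM_k\ol G$ and $\|M_k\|\le\sqrt C$. By \eqref{eq:Wick}, $X=X_1+X_2^*$, where
\[ X_1=\sum_kJ_k(M_k(\xi)\otimes\Pi)\Delta_{n-k},\qquad X_2=\sum_kJ_k(M_k(\xi^\dagger)\otimes\Pi^\perp)\Delta_{n-k}.\]
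We have $\xi^\dagger\in\ol G\F_n$, and the conclusion of Lemma \ref{lm:window} is unchanged if we interchange $H_1$ with $H_2$ and $\Pi$ with $\Pi^\perp$. It is therefore enough to show that $\|X_1\|\lesssim m$.

Fix a unit vector $\eta\in\F$, and put
\[ x_k=(M_k\otimes1)\Delta_{n-k}\eta,\qquad y_k=(R\otimes P)x_k .\]
Then $\|y_k\|\le\|x_k\|\le C$ and $X_1\eta=\sum_kJ_k(G\otimes\Pi)x_k$. We claim that
\begin{equation}\label{eq:rare}
\sum_k\|(1\otimes\Pi^\perp)x_k\|^2\lesssim m,\qquad\sum_k\|x_k-y_k\|^2\lesssim m .
\end{equation}
Since $M_k=M_k\ol G$, the first bound follows from \eqref{eq:w2} for the second family. In the same way, \eqref{eq:c1} gives $\sum_k\|(1\otimes P^\perp)x_k\|^2\lesssim m$. By \eqref{eq:HS},
\[ \|(R^\perp\otimes1)x_k\|\le\sqrt C\,\|(R^\perp\otimes1)\Delta_k\xi\|=\sqrt C\,\|(\ol G\otimes P^\perp)\Delta_{n-k}\xi^\dagger\| ,\]
so \eqref{eq:c1} also gives $\sum_k\|(R^\perp\otimes1)x_k\|^2\lesssim m$. This proves \eqref{eq:rare}.

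Apply \eqref{eq:w1} to the first family, and in each interval replace $(G\otimes\Pi)x_k=(1\otimes\Pi)x_k$ by $y_k$. By the Cauchy--Schwarz inequality and \eqref{eq:rare}, the total cost is $\lesssim m\sum_k\|(1\otimes\Pi)x_k-y_k\|^2\lesssim m^2$. Using $n+1\le m^2$ and then Corollary \ref{cor:overlap}, we obtain
\begin{equation}\label{eq:near}
\|X_1\eta\|^2\lesssim m^2+\sum_I\Big\|\sum_{k\in I}J_ky_k\Big\|^2\lesssim m^2+\sum_{s=1}^{3m}\sum_{k=0}^{n-s}|\langle u_{k,s},v_{k,s}\rangle| ,
\end{equation}
where $u_{k,s}=(1\otimes\Delta_s)y_k$ and $v_{k,s}=(\Delta_k\otimes1)y_{k+s}$.

Let $\widehat P$ and $\widehat R$ denote $P$ and $R$ acting on the middle leg of $\F_k\otimes\F_s\otimes\F$. By Lemma \ref{lm:PR}, these projections commute, $\widehat Pu_{k,s}=u_{k,s}$, and $\widehat Rv_{k,s}=v_{k,s}$. Hence
\[ \langle u_{k,s},v_{k,s}\rangle=\langle\widehat Ru_{k,s},\widehat Pv_{k,s}\rangle .\]
We now compare $y_k$ with $x_k$ again, using \eqref{eq:HS} in the second line:
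\begin{align*}
\|\widehat Ru_{k,s}\|&\le\sqrt C\,\big(\|(\ol G\otimes R\otimes1)\Delta_{n-k,s}\eta\|+\|x_k-y_k\|\big),\\
\|\widehat Pv_{k,s}\|&\le\sqrt C\,\big(\|(G\otimes P\otimes1)\Delta_{k,s}\xi\|+\|x_{k+s}-y_{k+s}\|\big).
\end{align*}
Fix $s\le3m$. By \eqref{eq:c3}, \eqref{eq:c2} and \eqref{eq:rare}, the sum over $k$ of the squares of either quantity is $\lesssim m$. Thus $\sum_k|\langle u_{k,s},v_{k,s}\rangle|\lesssim m$, and \eqref{eq:near} gives $\|X_1\eta\|^2\lesssim m^2$.
\end{proof}

\section{An Application: Strong Ultracontractivity with Adjoints}\label{sec:ultra}

Identify $L^2(\mathcal M,\tau)$ with $\F$. Let $N$ multiply a word by its length, and let $\ol N$ multiply it by its number of barred letters. As $t\downarrow0$, the Ornstein--Uhlenbeck semigroup $\ee^{-tN}$ maps $L^2$ into $\mathcal M$ with norm $O(t^{-3/2})$ \cite{Boz,Kr2}. On the holomorphic subspace $\ker\ol N$ of a $q$-circular system, the norm has exact order $t^{-1}$ \cite[Theorem 4.1]{KM}. The summation argument of \cite{KS,KM} now gives the following.

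\begin{thm}\label{thm:ultra}
Let $T$ be a circular twist with $\|T\|\le\rho<1$, and let $t,s>0$. Then
\begin{align*}
\|\ee^{-tN}:\ker\ol N\to\mathcal M\|&\le\frac{\sqrt\ee\,C_\rho}{1-\ee^{-2t}}+\frac{\sqrt{C_\rho}\,D_\rho}{\sqrt{1-\ee^{-2t}}},\\
\|\ee^{-tN-s\ol N}:L^2(\mathcal M,\tau)\to\mathcal M\|&\le K_\rho\Big(\frac1{1-\ee^{-2t}}+\frac1{s\sqrt{1-\ee^{-2t}}}\Big).
\end{align*}
In particular, the rate $O(t^{-1})$ as $t\downarrow0$ holds on all of $L^2(\mathcal M,\tau)$ as soon as $s\ge\sqrt t$.
\end{thm}

\begin{proof}
We have
\[ \ee^{-s\ol N}=\sum_{m\ge0}(1-\ee^{-s})\ee^{-sm}\,(G_0+\dots+G_m).\]
The coefficients form a probability distribution with mean $(\ee^s-1)^{-1}\le1/s$. So for $\xi_n\in\F_n$, \eqref{eq:mixed} gives
\[ \|W(\ee^{-s\ol N}\xi_n)\|\le K_\rho\big(\sqrt{n+1}+1/s\big)\|\xi_n\| .\]
Multiply by $\ee^{-nt}$ and sum over $n$. The second bound follows from the Cauchy--Schwarz inequality, since $\sum(n+1)\ee^{-2nt}=(1-\ee^{-2t})^{-2}$ and $\sum\ee^{-2nt}=(1-\ee^{-2t})^{-1}$. The first bound follows from \eqref{eq:scalar} in the same way.
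\end{proof}

\section{Sharpness of the estimates}\label{sec:sharp}

In this section $T$ is $q$ times the flip. Put $(q)_j=\prod_{i=1}^j(1-q^i)$ and $[j]_q!=(q)_j/(1-q)^j$. Let $c=c_1$, so that $\|c^n\|_2^2=[n]_q!$, and let $h_n=c^n/\|c^n\|_2$.

Colour the vertices of a convex $2p$-gon alternately black and white. An \emph{$n$-table} $\nu$ assigns an integer $\nu_\gamma\ge0$ to each side or diagonal $\gamma$ joining opposite colours, in such a way that the sum at each vertex is $n$. Let $\mathrm{cr}(\nu)=\sum\nu_\gamma\nu_{\gamma'}$, summed over unordered pairs of crossing diagonals. The following count is of the kind used for products of $q$-Hermite polynomials in \cite{ISV}.

\begin{lm}\label{lm:moment}
For $p\ge2$,
\[ \tau\big((h_n^*h_n)^p\big)=(q)_n^p\sum_\nu\frac{q^{\mathrm{cr}(\nu)}}{\prod_\gamma(q)_{\nu_\gamma}} .\]
\end{lm}

\begin{proof}
By \cite[Definition 1.2]{MN}, $\tau((c^{*n}c^n)^p)$ is the sum of $q^{\text{number of crossings}}$ over all pairings of the letters $c$ with the letters $c^*$. Regard the $2p$ blocks of $n$ letters as the vertices. A pairing is specified by three things:
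\begin{enumerate}
\item the table $\nu$ counting the pairs between any two blocks;
\item in each block, the sequence of blocks to which its letters are joined;
\item for each $\gamma$, a bijection between two sets of size $\nu_\gamma$.
\end{enumerate}
Crossings between pairs that share no block number $\mathrm{cr}(\nu)$. Crossings between pairs that share exactly one block are the inversions of the sequence at that block, for a suitable order on the other blocks. Summing over these sequences gives a $q$-multinomial coefficient at each vertex. Crossings between pairs that share both blocks give a factor $[\nu_\gamma]_q!$ for each $\gamma$.

The total weight of $\nu$ is thus $q^{\mathrm{cr}(\nu)}([n]_q!)^{2p}/\prod_\gamma[\nu_\gamma]_q!$. Divide by $([n]_q!)^p$ and use $\sum_\gamma\nu_\gamma=pn$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By \eqref{eq:scalar}, $\limsup\|h_n\|^2/n\le\ee\,C_q^2$. For the converse, fix $p\ge2$ and $L\ge1$. By Lemma \ref{lm:moment} at $q=0$, the number of $n$-tables with $\mathrm{cr}(\nu)=0$ is the corresponding free moment. By \cite[Corollary 3.2]{KS}, this is
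\[ \frac1p\binom{p(n+1)}{p-1}\sim\frac{p^{p-1}}{p!}\,n^{p-1}\qquad(n\to\infty).\]

We claim that all but $O(n^{p-2})$ of these tables have $3p-2$ entries that are at least $L$. Let $\Gamma$ be the graph formed by the sides of the polygon and the diagonals with $\nu_\gamma>0$. There are finitely many possible $\Gamma$. Each is a plane bipartite graph whose bounded faces have at least four sides, so by Euler's formula it has at most $3p-2$ edges.

Any $2p-1$ sides of the polygon form a spanning path. Because the vertex sums are fixed, a table is determined by its entries off this path. So a graph with fewer than $3p-2$ edges carries at most $(n+1)^{p-2}$ tables. If $\Gamma$ has $3p-2$ edges and $\gamma$ is one of them, choose the path to avoid $\gamma$. Then at most $L(n+1)^{p-2}$ tables on $\Gamma$ have $\nu_\gamma<L$. This proves the claim.

As $q\ge0$, all terms in Lemma \ref{lm:moment} are nonnegative, and $(q)_j$ decreases from $1$ to $C_q^{-1}$. Also $\tau((h_n^*h_n)^p)\le\|h_n\|^{2p-2}$. Therefore
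\[ \liminf_{n\to\infty}\Big(\frac{\|h_n\|^2}n\Big)^{p-1}\ge\frac{p^{p-1}}{p!}\,C_q^{-p}\,(q)_L^{-(3p-2)} .\]
Letting $L\to\infty$ gives $\liminf\|h_n\|^2/n\ge C_q^2\,p/(p!)^{1/(p-1)}$, which tends to $\ee\,C_q^2$ as $p\to\infty$. This proves the limit, and with $q=\rho$ it shows that the leading constant in \eqref{eq:scalar} is optimal. A smaller leading constant in \eqref{eq:main} would give a smaller one in \eqref{eq:scalar}.

For the last assertion, let $q=\ee^{-\varepsilon}$ with $\varepsilon\downarrow0$. Put $j=\lfloor1/(2\varepsilon)\rfloor$, $r=\lceil\varepsilon^{-2}\rceil$ and $n=j+2r$. Then $C_q(q)_r$ and $C_q(q)_n$ tend to $1$. The square carries $n+1$ tables, each with four entries. On the hexagon we keep only the table with $r$ on the six sides and $j$ on the three long diagonals. This gives
\[ \tau((h_n^*h_n)^2)\le(1+o(1))(n+1)C_q^2,\qquad
\tau((h_n^*h_n)^3)\ge(1-o(1))\,C_q^3\Big(\frac{q^{j^2}}{(q)_j}\Big)^3 .\]
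From $(q)_j\le\varepsilon^jj!$ and Stirling's formula, and from comparison with an integral,
\[ 3\log\frac{q^{j^2}}{(q)_j}\ge\frac{\frac34+\frac32\log2-o(1)}{\varepsilon},\qquad\log C_q\le\frac{\pi^2}{6\varepsilon}.\]
Since $\frac34+\frac32\log2-\frac{\pi^2}6>\frac1{10}$, for small $\varepsilon$ we get
\[ \frac{\|h_n\|^2}{(n+1)C_q^2}\ge\frac{\tau((h_n^*h_n)^3)}{(n+1)C_q^2\,\tau((h_n^*h_n)^2)}\ge\frac{\ee^{1/(10\varepsilon)}}{(n+1)^2}.\]
The right side tends to infinity, so it eventually exceeds $\ee$.
\end{proof}

\begin{proof}[Proof of sharpness in Theorem \ref{thm:mixed}]
Let $-1<q<1$ and $0\le m\le n$. We have $c^n\in\mathcal H_{n,m}$, and $\|c^n\|\ge b_{|q|}^{-1}\sqrt{n+1}\,\|c^n\|_2$ for a constant $b_{|q|}$, by \cite[Corollary 4.2]{KM}. It remains to find an element of $\mathcal H_{n,m}$ whose ratio of norms is at least of order $m$.

Let $f=(e_2+e_{\ol2})/\sqrt2$, so that $f^\dagger=f$. Let $\F'$ be the closed span of the tensor powers $f^j$. The operator
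\[ W(f^m)=\sum_{k=0}^m\frac{(q)_m}{(q)_k(q)_{m-k}}\,a(f)^ka(f)^{*(m-k)} \]
preserves $\F'$. Since $f$ is orthogonal to $e_1$ and $e_{\ol1}$, every $\eta\in\F'$ satisfies $c^{n-m}\eta=e_1^{n-m}\eta$ and $\|e_1^{n-m}\eta\|=\|e_1^{n-m}\|\|\eta\|$. Hence $X=c^{n-m}W(f^m)=W(e_1^{n-m}f^m)$ belongs to $\mathcal H_{n,m}$, and
\[ \frac{\|X\|}{\|X\|_2}\ge\frac{\|W(f^m)|_{\F'}\|}{\sqrt{[m]_q!}} .\]
For $0<z<(1-q)^{-1/2}$, the coherent vector $\psi_z=\sum_jz^jf^j/[j]_q!$ lies in $\F'$ and satisfies $a(f)^*\psi_z=z\psi_z$. Evaluate $\langle W(f^m)\psi_z,\psi_z\rangle/\|\psi_z\|^2$ and let $z\uparrow(1-q)^{-1/2}$. Since $C_{|q|}^{-1}\le(q)_j\le C_{|q|}$ for all $j$, we conclude that
\[ \frac{\|X\|}{\|X\|_2}\ge\sum_{k=0}^m\frac{\sqrt{(q)_m}}{(q)_k(q)_{m-k}}\ge C_{|q|}^{-5/2}(m+1).\qedhere\]
\end{proof}

\end{document}
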